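\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\barQ}{{\overline{\Q}}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A quantitative lower bound for periods of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Corvaja, Rudnick and Zannier proved that the order modulo $N$ of a
non-exceptional integer matrix exceeds $T\log N$ for all but finitely many
$N$, whatever the constant $T$. We show that the remaining moduli lie in
$O(T^2\log T)$ intervals of the form $[x,x^2)$. Hence, for any $\delta<1/2$ and
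almost all $j$, the order exceeds $\log N(\log\log N)^\delta$ for every $N$ with
$2^j\le\log N<2^{j+1}$.

We also show that for multiplicatively independent integers $a,b>1$ and
$0<\epsilon\le1/2$, the inequality $\gcd(a^n-1,b^n-1)\ge\exp(\epsilon n)$ has
$O(\epsilon^{-6}\log\epsilon^{-1})$ solutions. The implied constants are
effective, and the Subspace Theorem is not used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ is a square integer matrix with nonzero determinant. Its
period $\ord(A,N)$ is the smallest $n\ge1$ with $A^n\equiv I \bmod N$, or
$\infty$ if there is none. When $A$ has infinite order we write
$$
G(n)=\gcd(A^n-I)
$$
for the greatest common divisor of the entries of $A^n-I$. A modulus of period
$n$ divides $G(n)$, and $\log G(n)\ll n$, so that $\ord(A,N)\gg\log N$. The
example $A=(a)$, $N=a^n-1$ shows that nothing more is true in general.

Corvaja, Rudnick and Zannier \cite{CRZ} determined all such examples. They
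call $A$ {\em exceptional} when it has finite order, or when it is
diagonalizable and the eigenvalues of some power of $A$ are all powers of one
number, this number being either an integer $a>1$ or a unit $\ne\pm1$ of a real
quadratic field. For every other matrix they proved that
\begin{equation}\label{crz}
\ord(A,N)/\log N\to\infty\qquad(N\to\infty).
\end{equation}
Their proof rests on the Subspace Theorem and provides no rate of growth. We
shall bound the set on which the quotient in \eqref{crz} is small, and obtain
a rate at almost all scales.

The bounds involve an exponent $\kappa=\kappa(A)\le2$. If $A$ is not
diagonalizable we put $\kappa=1$. If $A$ is diagonalizable and not exceptional,
we put
$$
\kappa=\frac r{r-1},
$$
where $r$ is the largest integer such that $A$ has $r$ multiplicatively
independent eigenvalues whose absolute values generate a group of rank at
least $r-1$. Here $r\ge2$. Indeed, the eigenvalues generate a group of rank at
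least $2$, by the elementary argument at the end of \cite[\S2]{CRZ}, and one of
them lies outside the unit circle, by Kronecker's theorem. When the eigenvalues
are real, $r$ is simply the rank of the group they generate.

Unless otherwise indicated, constants depend only on $A$ and are effectively
computable. Our main result is

\begin{thm}\label{periods}
Suppose that $A$ is not exceptional.
\begin{enumerate}
\item For every $T\ge2$, the integers $N$ satisfying
$$
\ord(A,N)\le T\log N
$$
lie in $O(T^\kappa\log T)$ intervals of the form $[x,x^2)$, and their periods
take $O(T^{3\kappa}\log T)$ values.
\item Let $0<\delta<1/\kappa$ and $J\ge2$. For all but
$O(J^{\delta\kappa}\log J)$ of the integers $1\le j\le J$, we have
$$
\ord(A,N)>\log N\,(\log\log N)^\delta
\quad\hbox{for every $N$ with }2^j\le\log N<2^{j+1}.
$$
\end{enumerate}
\end{thm}

Part (1) contains \eqref{crz}. In part (2) one may always take any
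$\delta<1/2$. For a diagonal matrix with $r\ge2$ multiplicatively independent
entries one may take any $\delta<1-1/r$.

As in \cite{CRZ}, the result on periods comes from one on $G(n)$. Put
$$
\cN(T)=\{n\ge1:\ G(n)\ge\exp(n/T)\}.
$$

\begin{thm}\label{gcd}
Suppose that $A$ is not exceptional, and let $T\ge2$.
\begin{enumerate}
\item The set $\cN(T)$ lies in $O(T^\kappa)$ intervals of the form $[X,TX)$.
\item Every interval $[X,2X)$ contains $O(T^{2\kappa})$ elements of $\cN(T)$.
\end{enumerate}
In particular $\#\cN(T)\ll T^{3\kappa}\log T$.
\end{thm}

For $A=\operatorname{diag}(a,b)$, with $a,b>1$ multiplicatively independent,
and $0<\epsilon\le1/2$, this reads
\begin{equation}\label{count}
\#\{n:\ \gcd(a^n-1,b^n-1)\ge\exp(\epsilon n)\}\ll\epsilon^{-6}\log\epsilon^{-1}.
\end{equation}
The finiteness of this set is the theorem of Bugeaud, Corvaja and Zannier
\cite{BCZ}. It was extended to $S$-units in \cite{CZ} and to several variables
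by Levin \cite{Le}, and Magagna \cite{Mag} generalized \eqref{crz}. These
results are qualitative; see \cite{CZM} for a recent discussion of
effectivity. The closest earlier result that we know is due to Noubissie
\cite[\S1.2]{No}, who gave an explicit bound for the left side of
\eqref{count}, doubly exponential in a power of $1/\epsilon$. In this approach
the Subspace Theorem is applied in a dimension which grows like a power of
$1/\epsilon$, and even the bounds of Evertse and Ferretti \cite{EF} are
exponential in the dimension. The true count is $\gg1/\epsilon$ for small
$\epsilon$ (see \S\ref{comments}), so a power of $1/\epsilon$ is the correct
shape.

Much larger periods are known for a set of moduli of density one, see e.g.\
\cite{KR}. Theorem~\ref{periods}(2) is of a different kind, since it controls
the worst modulus in each of the ranges concerned.

{\bf Method:} We apply Roth's method directly to the points
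$(\alpha_1^n,\dots,\alpha_r^n)$ formed from the eigenvalues, in the spirit of
Faltings and W\"ustholz \cite{FW}. Given $m$ elements of $\cN(T)$, an averaging
argument yields an auxiliary polynomial whose value has logarithmic size of
order $m^{1/r}$, in a suitable unit, while it has a divisor of logarithmic size
of order $m/T$. For the non-vanishing we adapt the proof of Faltings' product
theorem \cite{Fa}, following Evertse's improvement of Roth's lemma \cite{Ev},
and then use linear forms in logarithms. Counting solutions by an interval
result and a gap principle is classical, and so is the passage from such
results to a slowly growing rate, as in the Cugiani--Mahler theorem; see
\cite{BvdP,BE,EF}.

\section{Proof of Theorem~\ref{gcd}}

Divisibility will refer to the ring of all algebraic integers. Note that a
nonzero algebraic integer which is divisible by a positive rational integer
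$\Gamma$ has a conjugate of absolute value at least $\Gamma$. We write $\|f\|$
for the sum of the absolute values of the coefficients of a polynomial $f$, and
$h$ for the absolute logarithmic Weil height.

If $\alpha$ is an eigenvalue of $A$, then $(\alpha^n-1)/G(n)$ is an eigenvalue
of an integer matrix. Hence
\begin{equation}\label{cong}
\alpha^n\equiv1 \bmod G(n).
\end{equation}
In particular $\alpha$ is invertible modulo any product of numbers $G(n)$.

Suppose first that $A$ is not diagonalizable; here we argue as in \cite{CRZ}.
There are vectors $v\ne0$ and $v'$ of algebraic integers with $Av=\alpha v$ and
$Av'=\alpha v'+v$. From $(A^n-I)v'=(\alpha^n-1)v'+n\alpha^{n-1}v$ and
\eqref{cong} we see that $G(n)$ divides $nv$, so $G(n)\ll n$. All elements of
$\cN(T)$ are then $O(T\log T)$, and the theorem follows.

From now on $A$ is diagonalizable. We fix eigenvalues
$\alpha_1,\dots,\alpha_r$ as in the definition of $r\ge2$, and write
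$\bal^\lambda=\alpha_1^{\lambda_1}\cdots\alpha_r^{\lambda_r}$ for
$\lambda\in\Z^r$. Let $\rho>1$ be the spectral radius of $A$. It bounds the
absolute values of all conjugates of the $\alpha_i$.

\subsection{A variant of Roth's lemma}

Let $Y_1,\dots,Y_m$ be blocks of $r$ variables each, put $\nu=rm$, and let
$d_1,\dots,d_m$ be positive integers. For a variable $x$ in $Y_k$ put
$d(x)=d_k$. For a set $S$ of variables put $d(S)=\prod_{x\in S}d(x)$, and let
$S^c$ be its complement. To a multi-index $a=(a_1,\dots,a_m)$, with
$a_k\in\Z_{\ge0}^r$, we attach the divided derivative
$\partial_a=\frac1{a!}\partial^a$. Its {\em weight} is $\sum_k|a_k|/d_k$, where
$|a_k|$ is the sum of the entries of $a_k$.

\begin{lem}\label{roth}
Let $0<\tau\le1$ and $\omega>\nu^2/\tau$. Assume that $d_k\ge\omega d_{k+1}$ for
$k<m$, and that $(\nu d_1)^\nu\le2^{d_1}$. Let $P\in\Z[Y_1,\dots,Y_m]$ be
nonzero, of degree at most $d(x)$ in each variable $x$, with
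$\|P\|\le4^{rd_1}$. Suppose that all derivatives of $P$ of weight at most
$\nu\tau$ vanish at $y=(y_1,\dots,y_m)\in(\barQ^r)^m$.

Then for some $k$ there is a nonzero $f\in\Z[Y_k]$ with $f(y_k)=0$, of degree
at most $\omega^\nu$ in each variable, such that
$$
\log\|f\|\le5r\omega^\nu d_1/d_k.
$$
\end{lem}

The point is that $\omega$ is only polynomial in $m/\tau$, as in Evertse's
lemma \cite{Ev} for blocks of one variable.

We use the arithmetic intersection theory of D'Andrea, Krick and Sombra
\cite[\S2.3]{DKS}, in particular their Theorem 2.58 and Proposition 2.64.
Consider the ring $\R[\eta,(\theta_x)_x]/(\eta^2,(\theta_x^2)_x)$, with one
$\theta_x$ for each variable, ordered coefficientwise. Put
$\theta^S=\prod_{x\in S}\theta_x$. Each effective equidimensional cycle $W$ on
$(\PP^1_\Q)^\nu$ has a class $[W]\ge0$ in this ring, which records its mixed
degrees and canonical mixed heights. The class is additive in $W$, equals $1$
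for the whole space, and has the following properties.

\smallskip
(a) Let $Q$ be an integer polynomial, regarded as a form of multidegree
$(d(x))_x$, which vanishes on no component of $W$. Then
$$
[W\cdot\dv Q]\le[W]\Big(\eta\log\|Q\|+\sum_xd(x)\theta_x\Big).
$$

(b) Let $Z$ be an irreducible $\Q$-subvariety of affine $\nu$-space, identified
with its closure. Call a set of variables a {\em basis} if it gives a
transcendence basis of $\Q(Z)$. If $B$ is a basis, then $[Z]\ge\theta^{B^c}$.
If $C$ consists of a basis and one more variable, and $f\in\Z[C]$ is the
primitive irreducible polynomial vanishing on $Z$, then
$$
[Z]\ge\theta^{C^c}\Big(\eta\log\cM(f)+\sum_{x\in C}(\deg_xf)\,\theta_x\Big),
$$
where $\cM$ is the Mahler measure.
\smallskip

Property (a) is the arithmetic B\'ezout inequality. Property (b) combines
monotonicity under projections with the formula for the class of a divisor.

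\begin{proof}[Proof of Lemma~\ref{roth}]
For $0\le j\le\nu$ let $Z_j$ be the closed subset of affine space over $\Q$
defined by the derivatives of $P$ of weight at most $j\tau$. These $\nu+1$ sets
decrease, contain $y$, and have dimension at most $\nu-1$. So two consecutive
ones have the same dimension at $y$. Thus for some $j<\nu$ there is an
irreducible component $Z$ of $Z_j$ with $y\in Z\subset Z_{j+1}$. Let $s\ge1$ be
its codimension, $K=\Q(Z)$ its function field, and $\cO$ the local ring of
affine space along $Z$.

\smallskip
{\em An upper bound for the multiplicity.} Put
$\Theta=4rd_1\eta+\sum_xd(x)\theta_x$. For $0\le t\le s$ we construct a nonzero
effective cycle $W_t$ of codimension $t$, all of whose components contain $Z$,
with $[W_t]\le\Theta^t$. Let $W_0$ be the whole space, and suppose that $W_t$
has been found for some $t<s$.

By (b), $W_t$ has at most $(\nu d_1)^t\le2^{d_1}$ components. Each of them
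strictly contains $Z$, so some derivative of $P$ of weight at most $j\tau$ does
not vanish on it. A product of $E$ nonzero linear forms cannot vanish at all
points with coordinates in $\{0,\dots,E\}$. Hence some linear combination
$Q_{t+1}$ of these derivatives, with integer coefficients in $[0,2^{d_1}]$,
vanishes on no component of $W_t$. The total degree of $P$ is at most $2rd_1$,
so
$$
\|Q_{t+1}\|\le2^{d_1}\sum_a\|\partial_aP\|\le2^{d_1}2^{2rd_1}\|P\|
\le\exp(4rd_1).
$$
Let $W_{t+1}$ be the part of $W_t\cdot\dv Q_{t+1}$ formed by the components
containing $Z$. By (a) it has the required properties.

At the end we have $W_s=\mu Z$ for some integer $\mu\ge1$, and
\begin{equation}\label{upper}
\mu[Z]\le\Theta^s.
\end{equation}
The polynomials $Q_1,\dots,Q_s$ form a system of parameters, hence a regular
sequence, in the regular local ring $\cO$. Therefore $\mu$ is the length of
$\cO/(Q_1,\dots,Q_s)$; see \cite[\S7.1]{Fu}.

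\smallskip
{\em A lower bound for the multiplicity.} We claim that for every basis $B$,
\begin{equation}\label{lower}
\mu\ge(\tau/s)^sd(B^c).
\end{equation}
Introduce $s$ variables $z_x$, $x\in B^c$, of weights $1/d(x)$. Let
$\mathfrak a\subset K[z]$ be the ideal spanned by the monomials of weight
greater than $\tau$. Write $\bar x$ for the image of $x$ in $K$. The
substitution $x\mapsto\bar x$ for $x\in B$, and $x\mapsto\bar x+z_x$ for
$x\in B^c$, defines a local homomorphism $\cO\to K[z]/\mathfrak a$. It kills
each $Q_t$, by Taylor's formula and the inclusion $Z\subset Z_{j+1}$.

This homomorphism is an isomorphism on residue fields. Since $K/\Q(B)$ is
finite and separable, the vectors $(\partial F/\partial x)_{x\in B^c}$, for $F$
in the ideal of $Z$, span $K^s$. So it is also surjective on cotangent spaces.
As its target is Artinian, it is surjective. Thus
$$
\mu\ge\dim_KK[z]/\mathfrak a\ge
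\prod_{x\in B^c}\big(\lfloor\tau d(x)/s\rfloor+1\big),
$$
which gives \eqref{lower}.

\smallskip
{\em Some block is algebraically dependent on $Z$.} Let $B,B'$ be two bases.
The coefficient of $\theta^{B'^c}$ in \eqref{upper} gives
$\mu\le s!\,d(B'^c)$. Together with \eqref{lower} this yields
\begin{equation}\label{bases}
d(B')/d(B)\le s!\,(s/\tau)^s<\omega^s.
\end{equation}
Let $\td S$ be the transcendence degree of a set $S$ of variables on $Z$, and
put $E_k=Y_1\cup\dots\cup Y_k$. Choosing variables greedily from the left,
respectively from the right, we find bases $B'$ and $B$ with
$\#(B'\cap E_k)=\td E_k$ and $\#(B\cap E_k^c)=\td E_k^c$ for all $k$. By partial
summation,
$$
\frac{d(B')}{d(B)}=\prod_{k=1}^{m-1}\Big(\frac{d_k}{d_{k+1}}\Big)^{e_k},
\qquad e_k=\td E_k+\td E_k^c-(\nu-s)\ge0.
$$
Suppose that $\td Y_k=r$ for all $k$. The sets $E_{k+1}$ and $E_k^c$ cover all
the variables and meet in $Y_{k+1}$. Since $\td$ is submodular,
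$\td E_{k+1}+\td E_k^c\ge\nu-s+r$. Hence $e_k\ge r+\td E_k-\td E_{k+1}$, and
$$
\sum_{k=1}^{m-1}e_k\ge r(m-1)+r-(\nu-s)=s.
$$
This contradicts \eqref{bases}. So $\td Y_k<r$ for some $k$.

\smallskip
{\em The relation.} Take a minimal dependent subset of this block $Y_k$, and
let $f$ be the primitive irreducible relation that it satisfies on $Z$. Then
$f(y_k)=0$. Remove a variable $x_0$ from the subset, extend the rest to a basis
$B$, and put $C=B\cup\{x_0\}$, so that $d(C^c)=d(B^c)/d_k$. Compare the
coefficients of $\theta_x\theta^{C^c}$, for $x\in C\cap Y_k$, and of
$\eta\theta^{C^c}$ in \eqref{upper}. By (b) we get
$$
\mu\deg_xf\le s!\,d(B^c),\qquad
\mu\log\cM(f)\le s!\,d(B^c)\cdot4rd_1/d_k.
$$
Now \eqref{lower} gives $\deg_xf\le\omega^\nu$ and
$\log\cM(f)\le4r\omega^\nu d_1/d_k$. We conclude by Mahler's inequality
$\|f\|\le2^{\sum_x\deg_xf}\cM(f)$.
\end{proof}

\subsection{Excluding relations of small height}

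The next lemma is a dominant root argument, of the kind used in \cite{MST}.

\begin{lem}\label{baker}
There is a constant $c_0\ge1$ with the following property. Let $R\ge2$ and
$H\ge1$. Let $f$ be a nonzero integer polynomial in $r$ variables, of degree at
most $R$ in each, with $\log\|f\|\le H$. Then
$f(\alpha_1^n,\dots,\alpha_r^n)\ne0$ for all $n\ge R^{c_0}H$.
\end{lem}

We need Matveev's estimate \cite[Corollary 2.3]{Mat}. Let
$\gamma_1,\dots,\gamma_l$ be nonzero elements of a number field of degree $D$,
with chosen nonzero logarithms, and let
$V_i\ge\max\{Dh(\gamma_i),|\log\gamma_i|,1\}$. If
$\Lambda=\sum b_i\log\gamma_i\ne0$, with $b_i\in\Z$ and $b_l\ne0$, then
\begin{equation}\label{matveev}
\log|\Lambda|\ge-C(l)\,D^2\log(eD)\,V_1\cdots V_l\,
\log\Big(e\max_i|b_i|V_i/V_l\Big),
\end{equation}
where $C(l)$ is an explicit function of $l$.

\begin{proof}
Suppose that $f(\alpha_1^n,\dots,\alpha_r^n)=0$ and $n/H\ge R^{c_0}$, with
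$c_0$ large. Apply \eqref{matveev} to the nonzero numbers among the
$\log|\alpha_i|$. It shows that for two exponents $\lambda,\lambda'$ occurring
in $f$, the numbers $\log|\bal^\lambda|$ and $\log|\bal^{\lambda'}|$ are either
equal or differ by at least $R^{-c_1}$.

By the definition of $r$, the group $\{\lambda\in\Z^r:|\bal^\lambda|=1\}$ is
cyclic. Let $\lambda^*$ be a generator, possibly zero, and put
$\beta=\bal^{\lambda^*}$. The terms of $f(\alpha_1^n,\dots,\alpha_r^n)$ for which
$|\bal^\lambda|$ is largest add up to $\bal^{n\lambda_0}g(\beta^n)$. Here
$\lambda_0$ is one of their exponents, and $g$ is a nonzero integer polynomial
in one variable with $\deg g\le R$ and $\log\|g\|\le H$, taken to be constant if
$\lambda^*=0$. These terms cancel the others, so
$$
|g(\beta^n)|\le\exp(H-nR^{-c_1})\le\exp(-nR^{-c_1}/2)<1.
$$
Thus $g$ is not constant, $\lambda^*\ne0$, and $g$ has a root $\gamma$ with
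$$
|\beta^n-\gamma|\le\exp(-nR^{-c_1-1}/2)\le1/2.
$$
The $\alpha_i$ are multiplicatively independent, so $h(\beta)>0$. For large
$c_0$ we then have $h(\gamma)\le H<nh(\beta)$, whence $\gamma\ne\beta^n$.

Choose $\log\beta$, $\log(-1)$ and $\log\gamma$ with imaginary parts in
$(0,2\pi]$. The principal logarithm of $\gamma\beta^{-n}$ is
$$
\Lambda=-n\log\beta+2b\log(-1)+\log\gamma
$$
for an integer $b$ with $|b|\le n+1$. Since $|\beta|=1$, we have
$0<|\Lambda|\le2|\beta^n-\gamma|$. We apply \eqref{matveev} with $D\ll R$,
$V_1=V_2=c_2R$ and $V_3=c_2RH$, and find
$$
nR^{-c_1-1}\ll R^6H\log(4en/H).
$$
This bounds $n/H$ by a fixed power of $R$, a contradiction if $c_0$ is large
enough.
\end{proof}

\subsection{The auxiliary polynomial}

Let $n_1<\dots<n_m$ be positive integers and $L$ a common multiple of them. Put
\begin{equation}\label{param}
w=\lceil2(2m)^{1/r}\rceil\le4m^{1/r},\qquad t_k=L/n_k,\qquad d_k=wt_k.
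\end{equation}
We take $L$ so large that $(\nu d_1)^\nu\le2^{d_1}$. Let $\Omega$ be the set of
exponents $\lambda=(\lambda_1,\dots,\lambda_m)$ with
$\lambda_k\in\{0,\dots,d_k-1\}^r$, and put
$$
\Phi(\lambda)=n_1\lambda_1+\dots+n_m\lambda_m\in\Z^r.
$$
At the point with blocks $y_k=(\alpha_1^{n_k},\dots,\alpha_r^{n_k})$, the
monomial $Y^\lambda$ takes the value $\bal^{\Phi(\lambda)}$. The coordinates of
$\Phi$ range over an interval of length about $mwL$. We shall confine them to
intervals of length $wL$.

\begin{lem}\label{aux}
There are $u\in\Z_{\ge0}^r$ and a nonzero integer polynomial
$P=\sum_{\lambda\in\Omega}p_\lambda Y^\lambda$ with $\|P\|\le4^{rd_1}$ such that:
\begin{enumerate}
\item if $p_\lambda\ne0$, then $\Phi(\lambda)\in u+[0,wL)^r$;
\item each term of the Taylor expansion of $P$ at $(1,\dots,1)$ has degree at
least $t_k$ in the $k$-th block, for every $k$.
\end{enumerate}
\end{lem}

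\begin{proof}
By a {\em $k$-fibre} we mean a subset of $\Omega$ obtained by fixing all the
$\lambda_i$ with $i\ne k$. There are $\#\Omega/d_k^r$ of them. Property (2) holds
if for each $k$ and each $k$-fibre $F$,
\begin{equation}\label{system}
\sum_{\lambda\in F}\binom{\lambda_k}{b}p_\lambda=0
\qquad(b\in\Z_{\ge0}^r,\ |b|<t_k).
\end{equation}
This gives at most $t_k^r$ equations for each $k$-fibre.

Partition $\Omega$ into the sets $\Omega_u=\Phi^{-1}(u+[0,wL)^r)$, where
$u\in wL\,\Z_{\ge0}^r$. If $P$ is supported on $\Omega_u$, only the fibres which
meet $\Omega_u$ impose conditions. Let $M_u$ be the number of equations coming
from these fibres. On a $k$-fibre each coordinate of $\Phi$ varies by less than
$d_kn_k=wL$, so the fibre meets at most $2^r$ of the sets $\Omega_u$. Therefore
$$
\sum_uM_u\le\sum_{k=1}^m2^rt_k^r\,\frac{\#\Omega}{d_k^r}
=m\Big(\frac2w\Big)^r\#\Omega\le\frac12\sum_u\#\Omega_u.
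$$
So some nonempty $\Omega_u$ satisfies $M_u\le\frac12\#\Omega_u$.

For this $u$ there are at most $d_1^\nu\le2^{d_1}$ unknowns, and the
coefficients in \eqref{system} are at most $2^{rd_1}$. Siegel's lemma gives a
nonzero integer solution with $|p_\lambda|\le2^{(r+1)d_1}$. Then
$\|P\|\le2^{(r+2)d_1}\le4^{rd_1}$.
\end{proof}

\subsection{Proof of part (1)}

Let $m$ be the least positive integer with
\begin{equation}\label{choice}
m^{1-1/r}>8r(3+\log\rho)T.
\end{equation}
With $\nu=rm$ and $w$ as in \eqref{param}, put
$$
\tau=\frac1{2\nu w},\qquad\omega=3\nu^3w,\qquad R=\omega^\nu,\qquad
n_0=5rR^{c_0+1}.
$$
We claim that there are no $n_1,\dots,n_m\in\cN(T)$ with
\begin{equation}\label{chain}
n_1\ge n_0,\qquad n_{k+1}\ge\omega n_k\quad(1\le k<m).
\end{equation}

Suppose that there are. Take $u$ and $P$ from Lemma~\ref{aux}, and let $y$ be
the point with blocks $y_k=(\alpha_1^{n_k},\dots,\alpha_r^{n_k})$. Note that
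$d_k/d_{k+1}=n_{k+1}/n_k\ge\omega$. If all derivatives of $P$ of weight at most
$\nu\tau$ vanished at $y$, Lemma~\ref{roth} would give a relation $f(y_k)=0$
with partial degrees at most $R$ and
$$
\log\|f\|\le H:=5rR\,n_k/n_1.
$$
Since $n_1\ge n_0$ we have $n_k\ge R^{c_0}H$, contrary to Lemma~\ref{baker}.
Hence $\partial_aP(y)\ne0$ for some $a$ of weight at most $\nu\tau=1/(2w)$. In
particular $|a_k|\le t_k/2$ for all $k$.

Consider the number
$$
\xi=\bal^{-u}y^a\partial_aP(y)
=\sum_\lambda\binom\lambda ap_\lambda\,\bal^{\Phi(\lambda)-u}.
$$
By Lemma~\ref{aux}(1) it is a nonzero algebraic integer. As $d_1\le wL$, its
conjugates have absolute value at most
$$
2^{2rd_1}\|P\|\rho^{rwL}\le\exp\big(rwL(3+\log\rho)\big).
$$

On the other hand, the Taylor expansion of $\partial_aP$ at $(1,\dots,1)$ has
integer coefficients, and each of its terms has degree at least $t_k-|a_k|$ in
the $k$-th block, for every $k$. By \eqref{cong}, the value of each term at $y$
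is divisible by
$$
\Gamma=\prod_{k=1}^mG(n_k)^{t_k-|a_k|}\ge\exp\Big(\frac{mL}{2T}\Big).
$$
No coprimality of the $G(n_k)$ is needed here. The $\alpha_i$ are invertible
modulo $\Gamma$, so $\Gamma$ divides $\xi$. Comparing the two estimates gives
$$
\frac m{2T}\le rw(3+\log\rho)\le4r(3+\log\rho)m^{1/r}.
$$
This contradicts \eqref{choice} and proves the claim.

Choosing elements of $\cN(T)$ greedily from $n_0$ onwards, we see that $\cN(T)$
is covered by $[1,n_0)$ and at most $m-1$ intervals $[X,\omega X)$. Since
$$
m\ll T^\kappa,\qquad\log\omega\ll\log T,\qquad\log n_0\ll T^\kappa\log T,
$$
these are covered in turn by $O(T^\kappa)$ intervals $[X,TX)$.

\subsection{Proof of part (2)}

Fix an odd prime $p\nmid\det A$ and put $q=\ord(A,p)$. By \eqref{cong} we have
$\alpha_i^q\equiv1\bmod p$ for all $i$. We first record a standard consequence
of Skolem's $p$-adic method.

\begin{lem}\label{skolem}
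A sum $\sum_\lambda c_\lambda\bal^{n\lambda}$ over $M$ distinct exponents
$\lambda\in\Z_{\ge0}^r$, with algebraic coefficients not all zero, vanishes for
fewer than $2qM$ integers $n\ge0$.
\end{lem}

\begin{proof}
We work in a finite extension of $\Q_p$, with valuation normalized by $v(p)=1$.
Write $\bal^{q\lambda}=1+p\delta_\lambda$, where the $\delta_\lambda$ are
distinct algebraic integers. Fix $0\le i<q$. For $n=i+qt$ the sum equals
\begin{equation}\label{series}
\sum_{j\ge0}s_j\frac{p^j}{j!}\,t(t-1)\cdots(t-j+1),\qquad
s_j=\sum_\lambda c_\lambda\bal^{i\lambda}\delta_\lambda^j.
\end{equation}
The sequence $(s_j)$ is nonzero, by Vandermonde, and satisfies a monic
recurrence of order $M$ with integral coefficients. So $v(s_j)$ attains its
minimum at some $j<M$. After scaling, this minimum is $0$.

We have $j/2\le v(p^j/j!)\le j$. Thus $v(s_jp^j/j!)$ is less than $M$ for some
$j$, is at least $M$ for $j\ge2M$, and tends to infinity. Divide \eqref{series}
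by a coefficient $s_jp^j/j!$ of least valuation. The result is a power series
in $t$ with integral coefficients tending to zero, whose reduction is a nonzero
polynomial of degree less than $2M$. By Strassmann's theorem it has fewer than
$2M$ zeros in $\Z_p$.
\end{proof}

Let $D$ be the least integer $\ge2$ with $D^{r-1}>8rT\log\rho$, and put
$M=D^r\ll T^\kappa$. We claim that for $X\ge4T\log M$, the interval $[X,X+X/M]$
contains fewer than $2qM$ elements of $\cN(T)$.

Suppose not. For $n\ge0$ consider the vector
$v_n=(\bal^{n\lambda})_\lambda\in\barQ^M$, indexed by
$\lambda\in\{0,\dots,D-1\}^r$. By Lemma~\ref{skolem}, the vectors $v_n$ with
$n\in\cN(T)\cap[X,X+X/M]$ span $\barQ^M$. So $v_0=(1,\dots,1)$ and some $M-1$ of
them, say $v_{n_1},\dots,v_{n_{M-1}}$, have a nonzero determinant $\Delta$.
Subtracting $v_0$ from the other rows and using \eqref{cong}, we see that
$\Delta$ is divisible by
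$$
\Gamma=\prod_{k=1}^{M-1}G(n_k)\ge\exp\Big(\frac{MX}{2T}\Big).
$$

Each of the $M!$ terms of $\Delta$ corresponds to an ordering
$\lambda^{(0)},\dots,\lambda^{(M-1)}$ of the indices. It equals
$\pm\bal^\sigma$, where
$$
\sigma=\sum_{k=1}^{M-1}n_k\lambda^{(k)}
=X\sum_\lambda\lambda-X\lambda^{(0)}+\sum_{k=1}^{M-1}(n_k-X)\lambda^{(k)}.
$$
Thus $\sigma$ differs from the fixed vector $X\sum_\lambda\lambda$ by at most
$DX$ in each coordinate. Let $u$ be the coordinatewise minimum of these vectors
$\sigma$. Then $\bal^{-u}\Delta$ is a nonzero algebraic integer divisible by
$\Gamma$, whose conjugates have absolute value at most $M!\,\rho^{2rDX}$. Hence
$$
\frac{MX}{2T}\le M\log M+2rDX\log\rho\le\frac{MX}{4T}+2rDX\log\rho.
$$
This gives $D^{r-1}\le8rT\log\rho$, a contradiction which proves the claim.

For $X\ge4T\log M$ the interval $[X,2X)$ is covered by $M$ intervals of the
above kind, so it contains at most $2qM^2\ll T^{2\kappa}$ elements of $\cN(T)$.
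For smaller $X$ it contains only $O(T\log T)$ integers. This proves part (2).
The bound for $\#\cN(T)$ follows, because $[X,TX)$ is covered by $O(\log T)$
intervals $[X',2X')$. \qed

\section{Proof of Theorem~\ref{periods}}

Suppose that $n=\ord(A,N)\le T\log N$. Since $A^n\ne I$ and $N$ divides $G(n)$,
$$
n/T\le\log N\le\log G(n)\le c_3n.
$$
In particular $n\in\cN(T)$, and Theorem~\ref{gcd} bounds the number of periods.
Moreover $n$ lies in one of $O(T^\kappa)$ intervals $[X,TX)$, and then $\log N$
lies in $[X/T,c_3TX)$. Each such interval is covered by $O(\log T)$ intervals
$[\log x,2\log x)$. This proves part (1).

For part (2), take $T=\max\{2,(J+1)^\delta\}$. If $1\le j\le J$ and
$2^j\le\log N<2^{j+1}$, then $(\log\log N)^\delta\le T$. So any such $N$ which
violates the stated inequality lies in one of the $O(J^{\delta\kappa}\log J)$
intervals $[x,x^2)$ of part (1). Each of these meets at most two of the ranges
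$2^j\le\log N<2^{j+1}$. \qed

\section{Comments}\label{comments}

Theorem~\ref{gcd} can be put in a form which involves no exceptional set.
Grouping the integers $n$ according to the size of $\log G(n)/n$, we find that
for non-exceptional $A$,
$$
\sum_{n\ge1}\Big(\frac{\log G(n)}n\Big)^s<\infty\qquad\hbox{for all }s>3\kappa,
$$
and so for all $s>6$. The theorem of \cite{CRZ} says that the terms of this
series tend to zero.

Part (2) of Theorem~\ref{gcd} remains useful when $T$ is a power of $X$. For
$\delta>0$, summing over dyadic intervals shows that $G(n)<\exp(n^{1-\delta})$
for all but $O_\delta(X^{2\kappa\delta})$ integers $n\le X$.

In the other direction, let $p\nmid\det A$ be a prime and $q=\ord(A,p)$. Then
$p$ divides $G(n)$ whenever $q$ divides $n$, so
$$
\#\cN(T)\ge\lfloor(T\log p)/q\rfloor.
$$
Thus the growth exponent of $\#\cN(T)$ lies between $1$ and $3\kappa$. We
expect that it equals $1$.

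Finally, one would like the inequality of Theorem~\ref{periods}(2) to hold for
all large $N$, with no exceptional $j$. We have not proved this, nor an
effective bound for the largest element of $\cN(T)$. The contradiction in \S2
needs the $m$ elements in \eqref{chain}, and so it cannot exclude a single very
large element.

\end{document}
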